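\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{redrule}{Rule}
\newcommand{\collapse}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}}

\title{The Optimal Kernel Exponent for Diamond-Free Editing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diamond-free editing problem asks whether at most $k$ edge additions and deletions can rid a graph of induced diamonds. We give a kernel with $O(k^{9/2})$ vertices that does not increase the parameter; the best previous bound was $O(k^6)$. When the parameter may grow, we obtain $k^{9/4+o(1)}$ vertices, improving on $O(k^{5/2}\sqrt{\log k})$. The exponent $9/4$ is optimal unless \collapse. Under the same assumption, the exponent $9/2$ is optimal for the number of bits, and for the number of vertices of kernels that work by forced edits and vertex deletions.
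\end{abstract}

\section{Introduction}

For a fixed graph $H$, the $H$-free editing problem is to destroy all induced copies of $H$ by changing at most $k$ adjacencies. It is \textsf{NP}-complete once $H$ has three vertices \cite{ASS}, and it is always fixed-parameter tractable \cite{Cai}. A \emph{kernel} is a polynomial-time algorithm that turns $(G,k)$ into an equivalent instance $(G',k')$ whose size is bounded by a function of $k$. Many graphs $H$ allow no kernel of polynomial size unless \collapse\ \cite{KW,CC}. One exception is the \emph{diamond}, that is, $K_4$ minus an edge.
\begin{quote}
Diamond-free editing: given a graph $G$ and an integer $k$, is there a set $D$ of at most $k$ vertex pairs such that $G\triangle D$ has no induced diamond?
\end{quote}

Cao, Rai, Sandeep, and Ye \cite{CRSY} gave the first polynomial kernel for this problem, with $O(k^8)$ vertices. Tian and Xiao \cite{TX} lowered the bound to $O(k^6)$. Both kernels have $k'\le k$. Allowing $k'>k$, Tian, Pan, and Xiao \cite{TPX} obtained $O(k^{5/2}\sqrt{\log k})$ vertices, and they proved a lower bound of $k^{2-o(1)}$ assuming $\mathsf{NP}\neq\mathsf{coNP}$. We improve both upper bounds and determine the optimal exponent; see Table~\ref{tab}.

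\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & previous & this paper\\
\midrule
kernels with $k'\le k$ & $O(k^8)$ \cite{CRSY}, $O(k^6)$ \cite{TX} & $O(k^{9/2})$\\
arbitrary kernels & $O(k^{5/2}\sqrt{\log k})$ \cite{TPX} & $k^{9/4+o(1)}$\\
conditional lower bound & $k^{2-o(1)}$ \cite{TPX} & $k^{9/4-\varepsilon}$\\
\bottomrule
\end{tabular}
\caption{The number of vertices in kernels for diamond-free editing.}\label{tab}
\end{table}

The main task is to locate the edges that an optimal solution may add. Apart from $O(k^2)$ vertices, their ends lie in $O(k^2)$ cliques of size $O(k)$. We show that few of the cliques much larger than $\sqrt k$ matter: those through any one vertex have total size $O(k^{3/2})$. This leaves $O(k^{5/2})$ possible ends and $O(k^{7/2})$ possible additions, and a marking procedure then yields the kernel.

\begin{theorem}\label{thm:main}
Diamond-free editing has
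\begin{enumerate}[(i)]
\item a kernel with $O(k^{9/2})$ vertices and $k'\le k$; and
\item a kernel with $k^{9/4+o(1)}$ vertices.
\end{enumerate}
\end{theorem}

Call a kernel \emph{pruning} if it either decides the instance, or obtains its output graph by editing at most $k$ pairs and deleting vertices. The kernel in (i) is pruning, as is that of \cite{CRSY}.

\begin{theorem}\label{thm:lower}
Let $\varepsilon>0$. Unless \collapse, diamond-free editing has no polynomial-time compression to $O(k^{9/2-\varepsilon})$ bits, no kernel with $O(k^{9/4-\varepsilon})$ vertices, and no pruning kernel with $O(k^{9/2-\varepsilon})$ vertices.
\end{theorem}

Several ingredients are borrowed. Our first two rules are from \cite{CRSY}. The use of minimum solutions with fewest additions, the degree argument in Lemma~\ref{lem:dense}(ii), and the weighting of common neighbors in Section~\ref{sec:mark} follow \cite{TX}. The plan of encoding a verifier and then merging vertices is from \cite{TPX}. That paper also bases its lower bounds on table lookups, controlled by circuits and built from progression-free sets.

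Two questions remain open. We do not determine the $k^{o(1)}$ factor. Also, for kernels that keep $k'\le k$ but need not be pruning, we only know that the exponent lies between $9/4$ and $9/2$.

\medskip\noindent\emph{Outline of the paper.} Section~\ref{sec:cliques} studies maximal cliques before and after editing. Sections~\ref{sec:kernel} and~\ref{sec:encode} prove the two parts of Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Maximal cliques}\label{sec:cliques}

Unless another graph is named, edges, non-edges, and neighborhoods refer to $G$. We write $N(ab)=N(a)\cap N(b)$, and $V(F)$ for the set of ends of a set $F$ of pairs. A \emph{solution} of $(G,k)$ is a set $D$ of at most $k$ pairs such that $G\triangle D$ is diamond-free.

\begin{proposition}[\cite{CRSY,TX}]\label{pro:basic}
Let $S$ be a diamond-free graph.
\begin{enumerate}[(i)]
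\item Each edge of $S$ is in exactly one maximal clique, and a vertex outside a maximal clique has at most one $S$-neighbor in it.
\item If each vertex outside a set $U$ has at most one $S$-neighbor in $U$, then replacing $S[U]$ by any diamond-free graph keeps $S$ diamond-free.
\item Any $n$ vertices that are not a clique of $S$ span at least $n-2$ non-edges of $S$.
\end{enumerate}
\end{proposition}

We use these facts freely. We begin by applying the following two rules exhaustively.

\begin{redrule}
If $uv$ is a non-edge and $G[N(uv)]$ has a matching of size $k+1$, add $uv$ and decrement $k$.
\end{redrule}
\begin{redrule}
If $uv$ is an edge and the complement of $G[N(uv)]$ has a matching of size $k+1$, delete $uv$ and decrement $k$.
\end{redrule}

An instance is \emph{reduced} if neither rule applies. This property passes to induced subgraphs.

\begin{proposition}[\cite{CRSY}]\label{pro:thin}
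No solution adds a non-edge with $k+1$ pairwise nonadjacent common neighbors. In a reduced instance, every pair in a solution has at most $3k$ common neighbors.
\end{proposition}

The case $k=0$ is trivial, so from now on $(G,k)$ is reduced and $k\ge1$. Put $r=\lceil\sqrt k\,\rceil$. Call a pair \emph{thin} if it has at most $3k$ common neighbors. Greedily find a maximal family of diamonds no two of which share a thin pair. A solution contains a thin pair of every diamond, which justifies the next rule.

\begin{redrule}
Reject if some diamond has no thin pair, or if the family has more than $k$ members.
\end{redrule}

Let $P$ be the set of thin pairs in the diamonds of the family. Then $|P|\le 6k$, and every diamond of $G$ contains a pair of $P$. Let
\[
W=V(P)\cup\bigcup_{ab\in P}N(ab),
\]
so $|W|=O(k^2)$. A \emph{line} is a maximal clique of $G$ that has at least two vertices and is not contained in $W$. If a vertex $y$ outside a line $K$ has two or more neighbors in $K$, the edges from $y$ to $K$ are \emph{spokes} of $K$. Let $p(K)$ be the number of spokes of $K$.

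\begin{proposition}\label{pro:lines}
\begin{enumerate}[(i)]
\item For $u\notin W$, the components of $G[N(u)]$ are the sets $K-u$, where $K$ is a line through $u$. No line contains a pair of $P$.
\item Both ends of a spoke are in $W$. A vertex outside a line has at most one edge to it that is not in $P$.
\item Two lines share at most one vertex, and $\sum_K p(K)=O(k^2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $u\notin W$, the set $N[u]$ contains no pair of $P$, hence no diamond. So $G[N(u)]$ is a disjoint union of cliques, which gives (i).

Let $u\in K\setminus W$, and let $y\notin K$ be adjacent to distinct $x,x'\in K$. By (i), $y$ is not adjacent to $u$. Thus $u,x,x',y$ induce a diamond, in which only $yx$ and $yx'$ can belong to $P$. This gives (ii).

If lines $K,K'$ share two vertices, then a vertex of $K'\setminus W$ is in $K$ by (ii), and $K=K'$ by (i). Finally, at least half of the spokes of a line are in $P$. A line with a spoke $yx\in P$ is determined by $x$ and one vertex of $N(yx)$, and $|N(yx)|\le3k$.
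\end{proof}

In particular, the lines can be listed in polynomial time. Let $B$ consist of $W$ and of $\min\{|K|,5k+1\}$ vertices from each line $K$ that has a spoke. Then $|B|=O(k^3)$. A pair $ab$ is \emph{tame} if $|N(ab)\cap B|\le5k$, and \emph{light} if $|N(ab)\cap B|\le50r$.

We turn to the edited graph. A solution is \emph{canonical} if it has minimum size and, subject to that, fewest additions. A maximal clique $U$ of the edited graph is \emph{filled} if it contains an added edge. To \emph{split} $U$ is to replace it by two disjoint cliques, and to \emph{expel} $z$ from $U$ is to split it into $\{z\}$ and $U-z$. Both operations preserve diamond-freeness.

\begin{lemma}\label{lem:dense}
Let $U$ be a filled clique for a canonical solution of any instance.
\begin{enumerate}[(i)]
\item For every partition of $U$ into two nonempty sets, more than half of the pairs across are edges.
\item Every vertex of $U$ has at least $(|U|+1)/2$ neighbors in $U$.
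\end{enumerate}
\end{lemma}
\begin{proof}
If (i) fails, splitting $U$ saves an addition at no extra cost. For (ii), let $u$ have minimum degree $d$ in $G[U]$. It has a non-neighbor in $U$, and $d\ge1$ by (i). Expel $u$ but keep one of its original edges. This saves an addition and changes the cost by $2d-|U|$, so $2d>|U|$.
\end{proof}

Until the end of Section~\ref{sec:kernel}, $D$ denotes a canonical solution of $(G[Z],k)$ for some set $Z\supseteq B$, and $S=G[Z]\triangle D$. Let $\delta(v)$ be the number of pairs of $D$ containing $v$. Call $v$ \emph{heavy} if $\delta(v)>r$; at most $2r$ vertices are heavy.

Let $U$ be a maximal clique of $S$. A common neighbor of $a,b\in U$ in $Z\setminus U$ loses its edge to $a$ or to $b$. Hence
\begin{equation}\label{eq:codeg}
|N(ab)\cap Z|\le|U|-2+\min\{k,\ \delta(a)+\delta(b)\}.
\end{equation}
For $z\in U$, put $d=|N(z)\cap U|$ and $Y=U\setminus N[z]$. Expelling $z$ raises the cost by $g=g(z,U):=d-|Y|$. If $U$ is filled, Lemma~\ref{lem:dense}(ii) says that
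\begin{equation}\label{eq:deg}
g\ge2,\quad\text{and every vertex of $U$ has at least $|Y|+g/2+1$ neighbors in $U$.}
\end{equation}
Whether or not $U$ is filled, it follows that
\begin{equation}\label{eq:common}
g(z,U)\le2|N(zy)\cap U|+1\qquad\text{for all }y\in U-z.
\end{equation}

\begin{lemma}\label{lem:filled}
Let $U$ be a filled clique.
\begin{enumerate}[(i)]
\item We have $|U|\le4k+1$, and all pairs in $U$ are tame.
\item A line with two vertices in $U$ has a spoke and at most $5k$ vertices.
\item Each $z\in U\setminus W$ is in a line that has at least three vertices in $U$ and at least $g(z,U)/2$ spokes inside $U$.
\end{enumerate}
In particular, $U\subseteq B$.
\end{lemma}
\begin{proof}
(i) An added pair $uv$ in $U$ has at most $3k$ common neighbors there, and every further vertex of $U$ has an added edge to $u$ or $v$. This bounds $|U|$, and tameness follows from \eqref{eq:codeg}.

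(ii) Let $K$ be the line. By Lemma~\ref{lem:dense}(i), some vertex of $U\setminus K$ is adjacent to more than half of $U\cap K$, so $K$ has a spoke. If $|K|>5k$, then $|K\cap Z|>5k$. In that case $K\cap Z$ loses no edge and lies in $U$, contradicting (i).

(iii) Call the components of $G[N(z)\cap U]$ \emph{clusters}. They lie in distinct lines through $z$. By \eqref{eq:deg},
\begin{equation}\label{eq:miss}
\text{a vertex of a cluster $C$ is nonadjacent to at most $|C|-1-g/2$ vertices of $Y$.}
\end{equation}
In particular $|C|\ge1+g/2\ge2$. If there is only one cluster, then $Y\ne\emptyset$, and by \eqref{eq:deg} a vertex of $Y$ has at least $g/2+2$ edges to the cluster. These are spokes. Otherwise take a cluster $C$ with $|C|\le d/2$. Each of its vertices misses at most $|Y|/2-1$ vertices of $Y$, so any two have a common neighbor in $Y$. Thus each vertex of $C$ is the end of a spoke inside $U$.
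\end{proof}

\section{The kernel}\label{sec:kernel}

The sets and weights used by the algorithm depend only on $(G,k)$, $P$, and $B$, and are computable in polynomial time. We show that they constrain $D$, and that they are small when $(G,k)$ is a yes-instance. For the latter purpose, $D^*$ denotes an arbitrary solution of $(G,k)$ and $S^*=G\triangle D^*$.

\subsection{The cost of undoing additions}

A pair $zy$ is \emph{thick} if some nonempty set $F\subseteq N(zy)$ induces a graph of minimum degree at least $5r$. When $zy$ is a non-edge, we also require that $zw$ and $yw$ be tame for all $w\in F$. Thickness is tested by repeatedly discarding vertices of small degree. A pair is \emph{special} if it is in $P$ or is a thick non-edge.

\begin{lemma}\label{lem:thick}
Let $U$ be a maximal clique of $S$ and $z\in U$.
\begin{enumerate}[(i)]
\item If $g(z,U)\ge25r$, then $zy$ is thick for every $y\in U-z$.
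\item If $|U|\ge48r$ and $z$ has a non-neighbor in $U$, then $U$ contains a thick non-edge at $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any $c\ge12r$ vertices of $U$ span at least $\binom c2-k\ge5rc$ edges, and so contain a subgraph of minimum degree at least $5r$. With Lemma~\ref{lem:filled}(i), this shows that a pair in $U$ with $12r$ common neighbors in $U$ is thick. Now (i) follows from \eqref{eq:common}.

For (ii), $z$ or one of its non-neighbors in $U$ has at most $|U|/4$ non-neighbors in $U$, since otherwise more than $k$ edges are added. Every vertex of $U$ has fewer than $|U|/2$. So some non-edge at $z$ has at least $|U|/4$ common neighbors in $U$.
\end{proof}

Call a maximal clique of $S^*$ \emph{dirty} if it contains at least $3r$ vertices of $V(D^*)$. There are fewer than $r$ dirty cliques, because $r$ of them would cover at least $3r^2-\binom r2>2k$ such vertices.

\begin{lemma}\label{lem:dirty}
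Let $(G,k)$ be a yes-instance. If a thick pair $zy$ is not an edge of $S^*$, then $z$ is heavy for $D^*$ or lies in a dirty clique. Moreover, $O(kr)$ vertices of $B$ belong to special pairs.
\end{lemma}
\begin{proof}
Suppose that $z$ is not heavy, and take $F$ as in the definition. Since $|F|>3r$, some non-heavy $w\in F$ is adjacent to $z$ in $S^*$. At least $3r$ vertices of $F$ are adjacent to both in $S^*$, and so lie in the maximal clique $U$ containing $zw$. As $y\notin U$, it loses all but at most one of its edges to these vertices and $w$. Hence $U$ is dirty.

If $zy$ is a non-edge, then $zw$ is tame. Since $U\subseteq\{z,w\}\cup N(zw)\cup V(D^*)$, we get $|U\cap B|=O(k)$. Every end of a special pair thus lies in $V(P\cup D^*)$ or in one of fewer than $r$ such cliques.
\end{proof}

For $z\in B$, an edge $za\notin P$ is \emph{loaded at $z$} if one of the following holds.
\begin{enumerate}[(L1)]
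\item $z\in N(ab)$ for some light pair $ab\in P$.
\item For some $ay\in P$, more than $|N(ay)|/(50r)$ vertices $w\in N(ay)\cap N(z)$ are such that $aw$ is light and $aw,zw\notin P$. We say that these vertices $w$ \emph{support} $za$.
\end{enumerate}
Let $\omega(z)$ be the number of edges loaded at $z$. Condition (L1) holds for $O(kr)$ pairs $(z,a)$. For fixed $(a,y)$, each $w$ supports at most $50r$ edges $za$, so (L2) holds for at most $(50r)^2$ vertices $z$. Therefore
\begin{equation}\label{eq:omega}
\sum_{z\in B}\omega(z)=O(k^2).
\end{equation}

\begin{lemma}\label{lem:cost}
Let $U$ be a filled clique that contains a non-edge at $z$ but no special pair at $z$. Let $\omega_U(z)$ count the edges in $U$ loaded at $z$. Then $g(z,U)\le12m$, where
\[
m=\omega_U(z)+\frac1r\sum_{a\in U-z}\delta(a).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:thick}(ii), $|U|<48r$. So by \eqref{eq:codeg}, any two non-heavy vertices of $U$ form a light pair. Obtain $N'$ from $N(z)\cap U$ by removing every $a$ that is heavy or has $za$ loaded at $z$. At most $m$ vertices are removed. By (L1), $N'\cup\{z\}$ contains no pair of $P$, so $G[N']$ is a disjoint union of cliques.

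Suppose that $y\in Y$ has $j\ge2$ neighbors in a component of $G[N']$. Two of them form a diamond with $y$ and $z$, so one of them, $a$, has $ay\in P$. The other $j-1$ would support $za$. As $za$ is not loaded, \eqref{eq:codeg} gives $50r(j-1)\le|N(ay)|\le49r+\delta(y)$. Hence $j\le1+\delta(y)/r$.

If $G[N']$ has at most one component, a vertex of $Y$ therefore has at most $|Y|+2m$ neighbors in $U$. If some component is a single vertex, that vertex has at most $|Y|+m+1$ neighbors in $U$. In both cases \eqref{eq:deg} gives $g\le4m$.

Otherwise some component $C$ has $2\le|C|\le d/2$. At most $|C|(1+m)+|Y|+m$ edges join it to the rest of $U$. By Lemma~\ref{lem:dense}(i),
\[
|C|\,(d/2+|Y|+1)<2|C|(1+m)+2(|Y|+m)\le|C|\,(2+3m+|Y|).
\]
Since $d\ge4$, we get $g\le d\le4(d/2-1)<12m$.
\end{proof}

\subsection{Long lines}

Let $\gamma=2000$. A line with a spoke and at most $5k$ vertices is \emph{short} if it has at most $\gamma r$ vertices, and \emph{long} otherwise. All these lines lie in $B$. A solution deletes edges from at most $r$ long lines, since each such line loses at least $r$ edges.

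Let $K$ be a long line and $x\in K$. Let $s(z)$ be the number of special pairs at $z$. Let $\eta(K,x)$ be the number of vertices $y$ with $xy\in P$ that have a neighbor in $K-x$, and that have a neighbor in $L-x$ for at most $2r$ long lines $L$ through $x$. Put
\[
f(K,x)=\eta(K,x)+\sum_{z\in K-x}\bigl(\omega(z)+r\,s(z)\bigr).
\]
The line $K$ is \emph{fragile at $x$} if $f(K,x)\ge|K|/\gamma$, or if some vertex outside $K$ forms thick pairs with two vertices of $K-x$. We leave $x$ out of the sum because the sets $K-x$ are disjoint for a fixed $x$.

\begin{lemma}\label{lem:fragile}
A long line with three vertices in a filled clique is fragile at each of its vertices.
\end{lemma}
\begin{proof}
Suppose that such a line $K$ is not fragile at $x$. Write $f=f(K,x)<|K|/\gamma$ and $K^-=K-x$. Let $\ell$ be the number of edges that $D$ deletes from $K$, and let $Q$ be the intersection of $K$ with the filled clique.

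By Lemma~\ref{lem:dense}(i), some vertex outside $K$ is adjacent to more than half of $Q$. It has at least $|Q|/2-2$ edges of $P$ to $K^-$, so $|Q|\le2f+4\le|K|/4$. Each vertex of $K\setminus Q$ loses at least two edges to $Q$. Hence $\ell\ge\frac32|K|$.

We construct a cheaper solution in which $K^-$ is a clique and $x$ has no edge to it. Consider the maximal cliques $U$ of $S$ that meet $K^-$ and are not contained in $K$. We modify them in three steps, counting the extra cost on pairs between $K^-$ and $Z\setminus K$.

\emph{Step 1.} If $|U\cap K^-|\ge2$, split off $U\cap K^-$. A vertex of $U\setminus K$ with $j$ neighbors in this set contributes at most $2(j-1)$, and at least $j-1$ of its edges to the set are in $P$. The total is at most $2f$.

\emph{Step 2.} If $U\cap K=\{x,z\}$, expel $z$. By \eqref{eq:common}, the cost outside $K$ is at most $2|N(xz)\cap U|$. A vertex $y\in N(xz)\cap U$ occurs for only one such $U$, and $yz\in P$ or $yx\in P$.

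Suppose that $yx\in P$ and $y$ is not heavy. If $y$ has a neighbor in $L-x$ for a long line $L\ni x$, then $D$ contains an edge of $L$ or a pair between $y$ and $L-x$; otherwise a diamond survives. There are at most $2r$ such lines, so $y$ is counted by $\eta(K,x)$. This step therefore costs at most $2(f+2r)$.

\emph{Step 3.} Each remaining $U$ meets $K$ in a single vertex $z_U\in K^-$. Call $U$ \emph{cheap} if $g(z_U,U)<25r$. Expel $z_U$ in each of the following cases:
\begin{enumerate}[(a)]
\item $U$ contains a non-edge at $z_U$ but no special pair at $z_U$;
\item $U$ is cheap and contains a special pair at $z_U$;
\item $U$ is cheap and contains an edge $z_Uy\notin P$ such that $y$ forms a special pair with a vertex of $K^-$.
\end{enumerate}
By Proposition~\ref{pro:lines}(ii), a special pair accounts for at most one clique in each of (b) and (c). These cases cost at most $50f$.

By Lemma~\ref{lem:cost}, case (a) costs at most $12f+24jr$, where $j$ is the largest number of these cliques through one vertex outside $K$. The $j$ corresponding vertices $z_U$ are independent in $S$. If two of them lose at most $|K|/4$ edges of $K$ each, they have at least $|K|/2$ common neighbors in $S[K]$. These are independent in $S$, so $\ell\ge|K|^2/10$. Otherwise $\ell\ge(j-1)|K|/8$. Either way $j\le11\ell/|K|$, and $24jr\le264\ell/\gamma$.

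Now no $y\notin K$ remains adjacent to two vertices $z,z'\in K^-$. Suppose otherwise, and let $U,U'$ be the cliques containing $zy,z'y$. Both were left alone in Step~3. The two pairs are not both thick, so by Lemma~\ref{lem:thick}(i) we may assume that $U'$ is cheap. Since (a) and (b) do not apply to $U'$, the pair $z'y$ is an edge outside $P$. Thus $zy$ is a non-edge or is in $P$, and by the same reasoning $U$ is not cheap. So $zy$ is thick, hence special, and (c) applies to $U'$, a contradiction.

Finally, expel $x$ from the maximal cliques of $S$ contained in $K$, and make $K^-$ complete. The result is diamond-free by Proposition~\ref{pro:basic}(ii). Inside $K$ we save $\ell-(|K|-1)>\ell/3$ edits. Elsewhere we spend at most $66f+4r+264\ell/\gamma\le334\ell/\gamma<\ell/3$. This contradicts the minimality of $D$.
\end{proof}

\begin{lemma}\label{lem:few}
If $(G,k)$ is a yes-instance, then for each $x$, the long lines fragile at $x$ have total size $O(kr)$.
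\end{lemma}
\begin{proof}
Here heaviness refers to $D^*$. Call a long line $L\ni x$ \emph{clean} if it is a maximal clique of $S^*$, and $L-x$ has no heavy vertex and meets no dirty clique.

Only $O(r)$ long lines through $x$ are not clean. At most $r$ lose an edge, and at most $2r$ have a heavy vertex in $L-x$. If $L$ is a non-maximal clique of $S^*$, then some vertex has at least $|L|-2\ge r$ pairs of $P\cup D^*$ to $L-x$; this happens for $O(r)$ lines. For the lines that are maximal cliques of $S^*$ we have the following.
\begin{quote}
A maximal clique of $S^*$ with two vertices in the union of their sets $L-x$ contains $x$, and so is one of these lines.\hfill$(\ast)$
\end{quote}
Hence each dirty clique spoils at most one of them. The lines that are not clean thus have total size $O(kr)$.

Let $T$ be the union of $L-x$ over the clean lines. By Lemma~\ref{lem:dirty}, every thick pair meeting $T$ is an edge of $S^*$. So a clean line can be fragile at $x$ only if $|L|\le\gamma f(L,x)$. Also, all special pairs meeting $T$ are in $P\cup D^*$, and $\sum_L\eta(L,x)\le2r|P|$. It remains to prove $\sum_{z\in T}\omega(z)=O(kr)$.

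We count the edges $za$ loaded at some $z\in T$. Those in $D^*$ or satisfying (L1) number $O(kr)$. For each of the others fix $y$ as in (L2), and take the first case that applies.
\begin{itemize}
\item Some supporting $w$ has $aw\in D^*$. There are at most $2k$ choices for $(a,w)$, and then $50r$ for $z$.
\item Some supporting $w$ has $zw\in D^*$. Fix $(z,w)$, and let $a,a'$ be two choices. They are common $S^*$-neighbors of $z$ and $w$, so they are nonadjacent in $S^*$. If $aa'$ is a non-edge of $G$, then $z,w,a,a'$ induce a diamond whose five edges avoid $P$. Thus $aa'\in P\cup D^*$ in any case, which allows only $O(r)$ choices of $a$.
\item For every supporting $w$, the triangle $zaw$ is in $S^*$. The pair $aw$ is light and so lies in no long line. By $(\ast)$, it determines $z$. For fixed $(a,y)$, different vertices $z$ therefore have disjoint supporting sets, and there are at most $50r$ of them.
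\end{itemize}
Each case contributes $O(kr)$.
\end{proof}

\subsection{Possible additions}

A line is \emph{active} if it is short, or if it is long and fragile at all its vertices. Let $A\subseteq B$ be the union of $W$ and the active lines. For $z\in A$ define the positive integer
\[
\mu(z)=\begin{cases}
k&\text{if $z\in W$ is in a special pair,}\\
12\omega(z)+24r&\text{for the other $z\in W$,}\\
2\sum_{K\ni z,\ K\text{ active}}p(K)&\text{if $z\notin W$.}
\end{cases}
\]

\begin{corollary}\label{cor:mu}
\begin{enumerate}[(i)]
\item Every filled clique lies in $A$. If $\mu(z)<k$, then expelling $z$ from all cliques in which it has an added edge costs at most $\mu(z)$.
\item If $(G,k)$ is a yes-instance, then $\sum_{K\text{ active}}p(K)|K|$, $|A|$, and $\sum_{z\in A}\mu(z)$ are all $O(k^{5/2})$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) For vertices outside $W$, use Lemmas~\ref{lem:filled} and~\ref{lem:fragile}. For $z\in W$, sum Lemma~\ref{lem:cost} over the cliques, which are disjoint apart from $z$.

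(ii) Short lines contribute $O(k^2r)$ to the first sum. At least half of the spokes of any line are in $P$. By Lemma~\ref{lem:few}, the long active lines having a given pair of $P$ as a spoke have total size $O(kr)$. So long lines also contribute $O(k^2r)$. The other bounds follow from this one, Lemma~\ref{lem:dirty}, and \eqref{eq:omega}.
\end{proof}

Let $\Pi$ be the set of non-edges $uv$ in $A$ that satisfy one of the following, possibly after exchanging $u$ and $v$:
\begin{enumerate}[(a)]
\item $u\in V(P)$;
\item $v$ is in an active line that has a tame spoke $yi$ with $u\in N(yi)$;
\item $u,v\in W$, and $N(uv)$ contains either an edge, or an independent set $\{i_1,i_2,i_3\}$ in which every pair is tame and has at least two common neighbors in $N(u)\cup N(v)$.
\end{enumerate}

\begin{lemma}\label{lem:pi}
Every pair added by $D$ is in $\Pi$. If $(G,k)$ is a yes-instance, then $|\Pi|=O(k^{7/2})$.
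\end{lemma}
\begin{proof}
Let $uv$ be added in a filled clique $U$, with $u,v\notin V(P)$. Put $I=N(uv)\cap U$ and $c=|I|$. Lemma~\ref{lem:dense}(ii) gives $c\ge3$.

Suppose first that $v\notin W$, and define $d,Y,g$ and the clusters with respect to $v$. Since $u\notin V(P)$, the vertices of $I$ lie in $c$ different clusters. Let $C$ be the smallest of these, $i\in C\cap I$, and $b\in C-i$. By \eqref{eq:deg}, all but at most $c-1-g/2$ vertices of $Y$ are adjacent to $u$. With \eqref{eq:miss}, the number of vertices of $Y$ not adjacent to all of $u,i,b$ is at most
\[
2|C|+c-3-3g/2<c|C|-g\le d-g=|Y|.
\]
So some $y\in Y$ is adjacent to all three. The line containing $C$ has three vertices in $U$ and is active, so (b) holds.

Now let $u,v\in W$; we may assume that $I$ is independent. Let $J$ and $R$ be the sets of vertices of $U\setminus\{u,v\}$ adjacent to exactly one, and to neither, of $u,v$. Then $|U|=|J|+|R|+c+2$ and $|J|+2c\ge|U|+1$, so $|R|\le c-3$. Each vertex of $I$ has at least $(|U|+1)/2-2-|R|\ge|J|/2+1$ neighbors in $J$. Hence (c) holds.

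For the size bound, Corollary~\ref{cor:mu}(ii) handles (a) and (b). Only $O(k^3)$ pairs $uv$ in $W$ meet $V(D^*)$ or have a pair of $D^*$ inside $N(uv)$, and these include all missing edges of diamonds. Consider any other pair satisfying (c).

Call $i$ a \emph{foot} of $u$ if $u\in N(ia)$ for some $ia\in D^*$. If $h(u)$ is the number of feet of $u$, then $\sum_uh(u)\le6k^2$. If $a\in N(u)$ is adjacent to $i_p$ and $i_q$, the resulting diamond shows that $ai_p$ or $ai_q$ is in $D^*$. So $i_p$ or $i_q$ is a foot of $u$. The same holds for $v$.

\emph{Case 1: two of $i_1,i_2,i_3$ are feet of the same end, say $u$.} There are $O(k^2/r)$ vertices $u$ with $h(u)>r$, each with $|W|$ choices of $v$. The other vertices $u$ give at most $5k\sum_{h(u)\le r}h(u)^2=O(k^3r)$ pairs, since the two feet form a tame pair.

\emph{Case 2: otherwise.} We may assume that, among the three, $i_1$ is the only foot of $u$ and $i_2$ the only foot of $v$. Let $a,a'\in N(u)\cup N(v)$ be common neighbors of $i_1$ and $i_3$. They cannot be adjacent to $v$, so they are adjacent to $u$. It follows that $ai_3,a'i_3\notin D^*$ and $ai_1,a'i_1\in D^*$. Thus $u,i_3,a,a'$ lie in one maximal clique of $S^*$, in which $u$ is the only $S^*$-neighbor of $i_1$. So $(i_1,a,a')$ determines $u$.

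If $i_1$ is not heavy for $D^*$, this leaves $2kr$ choices for $u$ and $|W|$ for $v$. If it is heavy, there are at most $2r\cdot2k$ choices for the tame pair $i_1i_2$, and then $(5k)^2$ for $uv$. Every count is $O(k^{7/2})$.
\end{proof}

The constants in these bounds are absolute, so the algorithm can test them.

\begin{redrule}
Reject if a size bound of Corollary~\ref{cor:mu}(ii) or Lemma~\ref{lem:pi} fails.
\end{redrule}

\subsection{Marking}\label{sec:mark}

A \emph{witness} of $uv\in\Pi$ is a vertex $w\in N(uv)\setminus A$. It has two lines, $K_u\ni u,w$ and $K_v\ni v,w$, and its \emph{weight} is $\rho=\min\{|K_u|,|K_v|,k+3\}$. For each pair of $\Pi$, select witnesses one at a time until none is left or their total weight exceeds $3k$. The \emph{quota} $q(K)$ of a line $K$ is the sum of
\begin{itemize}
\item the weights of the selected witnesses, over all pairs, that have $K$ as one of their two lines;
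\item $\sum_{z\in K\cap A}\mu(z)$, if $|K\cap A|\ge2$; and
\item $k$, if $K$ has a spoke.
\end{itemize}
Let $K'$ consist of $K\cap A$ and the witnesses in the first item. If $q(K)>0$, add further vertices of $K$ until $K'=K$ or $|K'\setminus A|\ge q(K)+3$. Call $K$ \emph{truncated} if $K'\ne K$.

\begin{redrule}
Delete all vertices outside $Z=B\cup\bigcup_KK'$.
\end{redrule}

\begin{lemma}\label{lem:size}
Each vertex $z$ is in $O(k^2)$ lines that meet $A-z$. Moreover, $\sum_{q(K)>0}|K'|=O(k^{9/2})$.
\end{lemma}
\begin{proof}
At most $|W|$ lines through $z$ meet $W-z$. Any other line in question contains a vertex $z'\ne z$ of $L\setminus W$, for some active line $L$. Either it equals $L$, or $z'$ is the only neighbor of $z$ in $L$. So each of the $O(k^2)$ active lines accounts for at most one line.

If $q(K)>0$, then $|K'|=O(q(K))$. The quotas sum to $O(k|\Pi|+k^2\sum_z\mu(z)+k^3)=O(k^{9/2})$.
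\end{proof}

We prove safeness in a form that Section~\ref{sec:encode} can use. Let $G^\circ$ be the graph on $Z$ whose edges are those of $G[W]$ and those inside the sets $K'$. It contains $G[A]$. A set $F$ of at most $k$ pairs is \emph{admissible} if
\begin{enumerate}[(1)]
\item each non-edge of $G$ in $F$ belongs to $\Pi$, and all its witnesses were selected;
\item $F$ contains no edge of a truncated line; and
\item $G^\circ\triangle F$ is diamond-free.
\end{enumerate}

\begin{lemma}\label{lem:safe}
A canonical solution of $(G[Z],k)$ is admissible, and every admissible set is a solution of $(G,k)$.
\end{lemma}
\begin{proof}
Let $D$ be canonical and let $uv$ be added, so $uv\in\Pi$. A selected witness of $uv$ is in no filled clique, and hence loses its edge to $u$ or $v$. Both its lines have at least $\rho$ vertices in $Z$, so one of them loses at least $\max\{1,\rho-2\}\ge\rho/3$ edges. Different witnesses have different lines by Proposition~\ref{pro:lines}(ii). The selected weight is thus at most $3k$, which proves (1).

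Suppose that a truncated line $K$ loses $\ell\ge1$ edges. If $q(K)>0$, then $\ell\ge|K'|-2>q(K)$. So in any case $q(K)<\ell\le k$, and $K$ has no spoke. We show that, at cost at most $q(K)$, we can leave every outside vertex with at most one neighbor in $K$. Restoring the clique $K\cap Z$ then gives a smaller solution, a contradiction.

If $|K\cap A|\ge2$, apply Corollary~\ref{cor:mu}(i) to all vertices of $K\cap A$. They are pairwise adjacent, so the joint cost is at most the sum of the separate costs.

If $|K\cap A|\le1$, an outside vertex $v$ with two $S$-neighbors in $K$ has an added edge to $u\in K\cap A$ and an original edge to some $w\in K\setminus A$. By (1), $w$ is a selected witness of $uv$. Its weight satisfies $\rho\le q(K)<\min\{k,|K|\}$, so $\rho=|K_v|$. The maximal clique of $S$ containing $vw$ is not filled, and so lies in $K_v$. Expelling $w$ from it costs less than $\rho$. Doing this for all such $v$ proves (2).

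If $K\cap Z$ contains an edge and a vertex outside $K'$, it is a clique of $S$ by (2). It is a maximal one, since that vertex is in no filled clique. Shrinking each such clique to $K'$ turns $S$ into $G^\circ\triangle D$, which proves (3).

Conversely, let $F$ be admissible and $K$ truncated. Suppose that $y\notin K$ is adjacent to distinct $x,x'\in K$ in $G\triangle F$. If both edges are original or both are added, all three vertices are in $A$. If only $yx'$ is added, then $x$ is in $A$ or is a selected witness of $yx'$. In all cases $x,x'\in K'$, and both edges are in $G^\circ\triangle F$. So $y$ is adjacent to all of $K'$ in that graph. Since $|K'|\ge2$, we have $q(K)>0$, and $K'$ has at least three vertices outside $A$. Their edges to $y$ are original, contradicting Proposition~\ref{pro:lines}(ii).

Hence no diamond of $G\triangle F$ uses an edge of a truncated line. Any diamond of $G\triangle F$ would therefore be one of $G^\circ\triangle F$.
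\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
A solution of $(G,k)$ restricts to one of $(G[Z],k)$, and Lemma~\ref{lem:safe} gives the converse. By Lemma~\ref{lem:size}, $|Z|=O(k^{9/2})$.
\end{proof}

\section{A kernel with $k^{9/4+o(1)}$ vertices}\label{sec:encode}

We express the existence of an admissible set as a small vertex cover instance, and then fold that instance into few vertices. The notation $\tilde O$ hides polylogarithmic factors.

\begin{lemma}\label{lem:verify}
In polynomial time, $(G,k)$ can be turned into an equivalent vertex cover instance with maximum degree three and $\tilde O(k^{9/2})$ vertices.
\end{lemma}
\begin{proof}
Acceptance within time $T$ by a fixed nondeterministic random-access machine, on an input of length at most $T$, reduces in polynomial time to a 3-CNF formula of size $\tilde O(T)$ \cite{GS,Cook}. Such a formula reduces to subcubic vertex cover with linear blowup \cite{GJS}. So it suffices to verify admissibility in time $\tilde O(k^{9/2})$ from a table of that size.

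In this proof, neighborhoods refer to $G^\circ$. The table stores:
\begin{itemize}
\item $P$, the graph $G[W]$, and which of its edges lie in truncated lines;
\item the pairs allowed by (1), and $|N(ab)|$ for these pairs and for all pairs in $W$;
\item for each line with $q(K)>0$, the number $|K'|$, whether $K$ is truncated, and one vertex $a_K\in K\cap A$;
\item for each $z\in Z$, the list of lines $K$ that meet $A-z$ and have $z\in K'$.
\end{itemize}
By Lemma~\ref{lem:size}, the table has $O(k^{9/2})$ entries and each list has $O(k^2)$.

Given a set $R$ of $O(k)$ vertices, we sort their lists and look up the vertices $a_K$. This finds all sets $K'\cap R$ of size at least two, and hence $G^\circ[R]$, in time $\tilde O(k^3)$. It also gives $|N(ab)|=|K'|-2$ for the edges $ab$ not inside $W$.

The machine guesses $F$, and for each $ab\in P\cup F$ it guesses $N(ab)$. We may require $|N(ab)|\le3k$ by Proposition~\ref{pro:thin}. It checks (1) and (2), and checks each guessed set against its known size.

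Every diamond of $G^\circ$ is a diamond of $G$, because an edge of $G$ missing from $G^\circ$ has no common neighbor in $G^\circ$. So every diamond of $S^\circ=G^\circ\triangle F$ contains a pair $ab\in P\cup F$. For each such pair let $R=V(F)\cup\{a,b\}\cup N(ab)$, and test in time $\tilde O(k^3)$ that $S^\circ[R]$ is diamond-free.

A diamond that contains $a,b$ and leaves $R$ consists of a triangle $abc$ of $S^\circ[R]$ and a vertex of $(N(ac)\cup N(bc))\setminus R$. Conversely, any such configuration is a diamond. The machine detects it by comparing $|N(ac)\cap R|$ and $|N(bc)\cap R|$ with the known sizes of $N(ac)$ and $N(bc)$. All checks together take time $\tilde O(k^4)$.
\end{proof}

The labeling in the next proof uses a geometric idea of Behrend \cite{Beh}, in the approximate form of Alon, Moitra, and Sudakov \cite{AMS}.

\begin{lemma}\label{lem:fold}
Vertex cover on a subcubic graph $\Gamma$ with $n$ vertices reduces in polynomial time to diamond-free editing on $n^{1/2+o(1)}$ vertices.
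\end{lemma}
\begin{proof}
Let $d$ be least with $d^{2d}\ge n$. Then $d^d=n^{1/2+o(1)}$ and $2^{O(d)}=n^{o(1)}$. Place the vertices of $\Gamma$ on distinct points of the grid $[d]^{2d}$.

We can route the edges of $\Gamma$ as grid walks so that each point is visited $O(d^2)$ times. Split the edges into five matchings, and extend each to a permutation of the grid. By K\H{o}nig's edge-coloring theorem and induction, a permutation of $[d]^m$ is a product of $2m-1$ permutations that each change one coordinate \cite{Ben}. Carry out these moves in unit steps. By pausing, make the length of every walk odd and at least three.

Build a graph $H$ with an edge $\alpha_0\alpha_1$ for each vertex $\alpha$ of $\Gamma$. For an edge $\alpha\beta$ with walk $w_0,\dots,w_L$, take a path $p_0\cdots p_{3L+1}$ that starts with $\alpha_0\alpha_1$, ends with $\beta_0\beta_1$, and is otherwise new. Add every chord $p_{i-1}p_{i+1}$, together with a new vertex $p_i'$ adjacent to its two ends. Give $p_i$ and $p_i'$ the \emph{color} $i\bmod3$ and the \emph{home} $w_{\lfloor i/3\rfloor}$. This coloring is proper, and adjacent vertices have homes at distance at most one.

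Under the relation of being consecutive, the path edges form a subdivision $\Gamma'$ of $\Gamma$. Each edge gets an even number $3L-1$ of new vertices, which raises the vertex cover number by $(3L-1)/2$. Each diamond $p_{i-1}p_ip_{i+1}p_i'$ must lose an edge, and its three non-path edges are in no other diamond of this form. Conversely, deleting a vertex cover of $\Gamma'$ leaves only edge-disjoint triangles. So the least number of deletions that make $H$ diamond-free is the vertex cover number of $\Gamma'$.

Let $C$ be a large constant. Greedily assign $2^{O(d)}$ tags so that vertices whose homes are within $\ell_1$-distance $Cd$ get different tags. Label a vertex with color $s$, home $(a,b)\in[d]^d\times[d]^d$, and tag $\chi$ by
\[
(s,\ a+sb,\ \|b\|_2^2,\ \chi).
\]
Identify vertices with equal labels. The resulting graph $H'$ is properly 3-colored and has $d^d2^{O(d)}=n^{1/2+o(1)}$ vertices.

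Across an edge with colors $s<s'$, the second entry of the label increases by $(s'-s)b$, up to an $\ell_1$-error of $O(1)$. So the labels of an edge determine its homes up to $O(1)$, and the tags then determine the edge. Suppose next that three edges, with colors $01$, $12$, $02$ and vectors $b,b',b''$, become a triangle. Then $\|b+b'-2b''\|_1=O(1)$, and the three squared norms differ by $O(d)$. Hence
\[
\|b-b'\|_1\le\|b-b'\|_2^2=2\|b\|_2^2+2\|b'\|_2^2-\|b+b'\|_2^2=O(d).
\]
All the homes involved are then within distance $O(d)$, so by the tags the three edges already formed a triangle in $H$. Thus $H$ and $H'$ have the same edges and triangles. A $K_4$-free graph is diamond-free exactly when no edge is in two triangles, so $H$ and $H'$ need equally many deletions.

Finally, additions do not help in $H'$. Suppose that a canonical solution has a filled clique $U$, with color classes of sizes $n_1\le n_2\le n_3$. By Lemma~\ref{lem:dense}(ii), $|U|\ge5$. Filling costs at least $\sum_i\binom{n_i}2$, whereas $n_1n_2$ deletions make $H'[U]$ bipartite. The former is at least the latter unless all three sizes are two. In that case $H'[U]$ is an octahedron by Lemma~\ref{lem:dense}(ii), and three deletions turn it into a prism. Either way the solution was not canonical.
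\end{proof}

Lemmas~\ref{lem:verify} and~\ref{lem:fold} prove Theorem~\ref{thm:main}(ii).

\section{The lower bound}\label{sec:lower}

We store $n^9$ bits in a graph so that any one of them can be read with $n^{2+o(1)}$ edits. Notation in this section is independent of the previous ones. We use the following result.

\begin{theorem}[\cite{BJK}, building on \cite{DvM}]\label{thm:bjk}
Let $d,\varepsilon>0$ be real. Suppose that any $t$ instances of length $\ell$ of an \textsf{NP}-hard language can be combined in polynomial time into an instance of a problem $Q$ that expresses their disjunction and has parameter $t^{1/d+o(1)}\ell^{O(1)}$. Then $Q$ has no polynomial-time compression to $O(k^{d-\varepsilon})$ bits, into any language, unless \collapse.
\end{theorem}

\subsection{Controlling edges by circuits}

In an \emph{annotated} graph, some edges are \emph{rigid} and some non-edges are \emph{addable}. An edit set is \emph{valid} if it adds only addable pairs, and yields a diamond-free graph in which every rigid edge is present and lies in no triangle.

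For a budget $k$, annotations can be removed. Extend each rigid edge to a clique with $k+1$ new vertices, and give each non-addable non-edge $k+1$ new common neighbors of degree two. A valid set of size at most $k$ is then a solution. Conversely, by Propositions~\ref{pro:basic} and~\ref{pro:thin}, a solution restricts to a valid set.

Let $e_1,\dots,e_L$ be non-rigid edges, which we call \emph{controlled}, and let $\phi_0,\dots,\phi_L$ be Boolean circuits reading a string $\sigma$. The string \emph{enables} $e_i$ if $\phi_i(\sigma)=1$, and \emph{disables} it otherwise.

\begin{lemma}\label{lem:control}
Given $w\ge1$, we can extend the annotated graph and compute a number $\beta=O\bigl(w(|\sigma|+|\phi_0|)+\sum_{i\ge1}|\phi_i|\bigr)$ with the following properties.
\begin{enumerate}[(i)]
\item If $\phi_0(\sigma)=1$, then a valid set of the old graph that deletes all disabled edges extends to a valid set by deleting $\beta$ new edges.
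\item Every valid set deletes $\beta+\xi$ new edges for some $\xi\ge0$. If $\xi<w$, then for some $\sigma$ with $\phi_0(\sigma)=1$ it keeps at most $\xi$ disabled edges.
\end{enumerate}
\end{lemma}
\begin{proof}
No new pair is addable. A \emph{variable of weight $w$} is a triangle with one rigid edge and two \emph{literal} edges, each of which is extended to a clique by $w$ new vertices. At least one literal edge must be deleted. Deleting one costs at least $w$ edges of its clique, and $w$ suffice. The literal that stays is regarded as true.

A \emph{link} between edges $ab$ and $a'b'$ is a path $b,a,p,q,s,a',b'$ with $p,q,s$ new, in which vertices at distance two are joined by rigid edges. We use it only when $a'b'$ is a new edge with no end adjacent to $a$ or $b$. Two consecutive path edges cannot both stay. So the link costs at least two deletions, and at least three if $ab$ and $a'b'$ both stay. Otherwise two deletions destroy all its triangles.

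A \emph{clause} on $j\le3$ given edges consists of $j$ new disjoint edges, linked pairwise, with the $i$th one also linked to the $i$th given edge. If $h$ of the new edges stay, the cost beyond two per link is at least $j-h+\binom h2\ge j-1$. The value $j-1$ is attainable if some given edge is deleted. If all given edges stay, this cost is at least $j$.

Represent the bits of $\sigma$ by variables of weight $w$. Represent each circuit by gate variables of weight one, with clauses forbidding the wrong combinations at each gate. For $i\ge1$, add a clause on $e_i$ and the negative output literal of $\phi_i$. Take $w$ copies of $\phi_0$, each with a clause on its negative output literal. Let $\beta$ be the sum of the minimum costs of all variables and clauses.

Then (i) is immediate. If $\xi<w$, each bit keeps exactly one literal, which defines $\sigma$. All but at most $\xi$ of the circuits have no excess cost. These compute correctly and satisfy their output clauses, which gives (ii).
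\end{proof}

\subsection{A lookup table}

For every $\nu$ there are distinct positive integers $b_1,\dots,b_\nu\le\nu^{1+o(1)}$ such that, for positive integers $\alpha,\alpha'$ with $\alpha+\alpha'\le4$,
\begin{equation}\label{eq:behrend}
\alpha b_i+\alpha'b_{i'}=(\alpha+\alpha')b_{i''}\quad\text{implies}\quad i=i'=i''.
\end{equation}
Following Behrend \cite{Beh}, write $i$ with a fixed number of digits in base $M=2^{\lceil\sqrt{\log\nu}\rceil}$, read these digits in base $4M$, and put the sum of their squares in front. The equation then involves no carries, and strict convexity gives \eqref{eq:behrend}. The map $i\mapsto b_i$ and its inverse have circuits of polylogarithmic size.

The \emph{clique system of order $\nu$} is a Ruzsa--Szemer\'edi graph \cite{RS}. It has four \emph{classes} of $\nu^{1+o(1)}$ vertices, and is the union of the cliques
\[
\Delta(c,i)=\{(a,\,c+ab_i):a\in[4]\},\qquad c,i\in[\nu].
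\]
These cliques are edge-disjoint. By \eqref{eq:behrend}, every triangle lies in one of them, and those with the same $c$ are disjoint and mutually nonadjacent.

A \emph{bolt} is $K_6$ minus an edge, with the missing pair addable. Only the missing pairs of the bolts named below are addable. A valid set either \emph{closes} a bolt, making it complete at cost one, or spends at least three edits on it, by Proposition~\ref{pro:basic}(iii).

\paragraph{Markers.} Let $h$ be a vertex and $\{o_{c,i}:c,i\in[\nu]\}$ an independent set. A \emph{marker} from $h$ to this set is a new clique system of order $\nu$. We join $o_{c,i}$ to $\Delta(c,i)$, and join $h$ to the whole system by controlled edges. Then $h,\Delta(c,i),o_{c,i}$ form a bolt. We say that $h$ \emph{marks} some vertices with a common first index if exactly the edges from $h$ to their cliques are enabled.

\paragraph{Selectors.} A \emph{selector} is built on an independent set $\{x_{c,i}\}$ and distinct \emph{targets} $u_{c,i,d,l}$, with all indices in $[m]$. Its purpose is to force the deletion of one chosen edge $x_{c,i}u_{c,i,d,l}$. Using the numbers $b_i$ for $\nu=m$, we add the following.
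\begin{itemize}
\item Vertices $y_{c,d}$, and vertices $z_{p,p'}$ and $z'_{p,p'}$ for $p,p'\in[m+2\max_ib_i]$. Each \emph{quad}
\[
Q_{c,i,d,l}=\{u_{c,i,d,l},\ y_{c,d},\ z_{c+b_i,\,d+b_l},\ z'_{c+2b_i,\,d+2b_l}\}
\]
is made a clique.
\item For each $c$, a clique $T_c=\{t_c^1,\dots,t_c^4\}$ of controlled edges, joined by ordinary edges to all $x_{c,i}$ and $y_{c,d}$. Each choice of $x_{c,i},T_c,y_{c,d}$ forms a bolt.
\item Vertices $h^1,\dots,h^4$, each with a marker to the vertices $x$ and another to the vertices $y$. We join $h^a$ to every $t_c^a$ by a rigid edge.
\item A vertex $h^5$, with a marker to the vertices $z$ and another to the vertices $z'$.
\end{itemize}
The selector can be \emph{aimed} at a target $u_{c,i,d,l}$, and is then either \emph{armed} or \emph{idle}. Among the cliques $T_{c'}$, only $T_c$ has its edges enabled. The vertices $h^1,\dots,h^4$ mark all $x_{c,i'}$ with $i'\ne i$ and all $y_{c,d'}$ with $d'\ne d$. The quads $Q_{c,i,d,l'}$ with $l'\ne l$ are called \emph{open}, and so is $Q_{c,i,d,l}$ if the selector is idle. The vertex $h^5$ marks the vertices $z$ and $z'$ of the open quads. The \emph{live} bolts are those of the marked vertices, and the \emph{central} bolt $x_{c,i},T_c,y_{c,d}$.

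\paragraph{Tables.} A \emph{table} consists of a vertex $v$ and two disjoint \emph{sides}. Each side starts from a clique system of order $n^2$. Pad its classes to $m^2$ vertices, where $m=n^{1+o(1)}$, and identify $[m^2]$ with $[m]^2$. Extend each clique $\Delta$ of the system to a clique $K_\Delta$ by $n$ new vertices $u_{\Delta,1},\dots,u_{\Delta,n}$. Join $v$ to all four classes by controlled edges, so that each $v,\Delta,u_{\Delta,j}$ is a bolt.

For each $a\in[4]$ and $j\in[n]$, build a selector on class $a$. If $\Delta=\Delta(\zeta,\eta)$ contains the vertex $x_{c,i}$ of this class, and $\eta$ is identified with $(d,l)$, then $u_{\Delta,j}$ serves as the target $u_{c,i,d,l}$. All other targets are new vertices.

A \emph{cell} is a triple $(\Delta,\Delta',j)$, with one clique from each side and $j\in[n]$. There are $n^9$ cells. For each cell, add the edge $u_{\Delta,j}u_{\Delta',j}$. To \emph{block} the cell, extend this edge to a $K_4$ by two new vertices.

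To aim the table at $(\Delta,\Delta',j)$, enable at $v$ exactly the edges to $\Delta\cup\Delta'$. The two bolts $v,\Delta,u_{\Delta,j}$ and $v,\Delta',u_{\Delta',j}$ are live. Aim the selector $(a,j')$ of the first side at $u_{\Delta,j'}$, idle if $j'=j$ and armed otherwise. Do likewise on the second side. A table has $n^{2+o(1)}$ controlled edges, and a circuit of polylogarithmic size decides from the cell whether a given one is enabled.

\begin{lemma}\label{lem:table}
There is a number $\kappa=n^{2+o(1)}$, computable from $n$, such that the following holds for a table aimed at any cell.
\begin{enumerate}[(i)]
\item A valid set that keeps $\xi$ disabled edges has size at least $\kappa-\xi$, and at least $\kappa-\xi+1$ if the cell is blocked.
\item If the cell is not blocked, some valid set of size $\kappa$ deletes all disabled edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Assign nominal costs to the following parts, no two of which share a pair.
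\begin{center}
\begin{tabular}{llc}
\toprule
(a)&each disabled edge&1\\
(b)&each live bolt&1\\
(c)&each edge between an enabled $T_c$ and a marked vertex&1\\
(d)&each open quad&2\\
(e)&the edge $x_{c,i}u_{c,i,d,l}$ chosen by each armed selector&1\\
(f)&the quad $Q_{c,i,d,l}$ chosen by each armed selector&0\\
(g)&the edge of the cell, with its $K_4$ if blocked&1\\
\bottomrule
\end{tabular}
\end{center}
Let $\kappa$ be their sum. It does not depend on the cell. It is $n^{2+o(1)}$, since $v$ has $O(m^2)$ edges and each of the $8n$ selectors contributes $m^{1+o(1)}$.

(i) Parts (a) save $\xi$ in total. Every other saving is offset by an excess elsewhere, and no excess is used twice.
\begin{itemize}
\item If an edge of type (c) at $t_c^a$ stays, then the bolt of $h^a$ and the marked vertex is not closed, because $h^at_c^a$ is rigid.
\item If an open quad costs less than two, it is intact. Then its two bolts at $h^5$ are not both closed, since otherwise $h^5,z,z'$ and a further vertex of one of the bolts induce a diamond. This gives an excess of two.
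\item If an edge $xu$ of type (e) stays, then the central bolt is not closed or the quad (f) loses an edge. Otherwise $x,y_{c,d},u,t_c^1$ induce a diamond.
\end{itemize}
If the edge of the cell stays, the two live bolts at $v$ are likewise not both closed, for a net excess of at least one. If it is deleted and the cell is blocked, part (g) costs at least two.

(ii) Delete the edges in (a), (c), (e), and (g), close all live bolts, and delete $zz'$ and $yu$ from each open quad. These are $\kappa$ edits.

First consider the table without its controlled edges. Each of its triangles lies in one of the following edge-disjoint cliques: a clique $K_\Delta$, a quad, a marker clique with its attached vertex, or a blocking $K_4$. Indeed, triangles within a clique system, or among vertices $y,z,z'$, are covered by \eqref{eq:behrend}. Markers are attached to independent sets, and the vertices $t_c^a$ and $h^a$ have independent neighborhoods. Finally, the listed cliques and cell edges through a vertex $u_{\Delta,j}$ have no edges between them. This is because a selector's own vertices, and the vertices of the other side, each see the vertices $u_{\Delta,j}$ for only one index $j$, and no vertex $y,z,z'$ is adjacent to a vertex $x$.

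The deletions turn open quads into four-cycles, and turn each of $K_\Delta,K_{\Delta'}$ into two cliques sharing one vertex. Each enabled or added edge lies in a closed bolt. We check that its ends have no common neighbor outside that bolt.
\begin{itemize}
\item At $v$, the only edge between the two bolts was deleted.
\item At $h^a$, the enabled marker cliques are disjoint and mutually nonadjacent. Marked vertices $x$ and $y$ are pairwise nonadjacent and have lost their edges to $T_c$. By \eqref{eq:behrend}, marked vertices $z,z'$ are adjacent only within an open quad, where that edge was deleted.
\item The only neighbor of $t_c^a$ outside the central bolt is $h^a$, which has no other neighbor in it.
\item The other common neighbors of $x_{c,i}$ and $y_{c,d}$ were targets $u_{c,i,d,l'}$. Each has lost one of its two edges, in (d) or (e).
\end{itemize}
So all triangles of the edited graph lie in a family of edge-disjoint cliques, none of which contains a rigid edge. The edit set is valid.
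\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s_1,\dots,s_t\in\{0,1\}^\ell$ be instances of an \textsf{NP}-complete language, and let $n=\lceil(2t)^{1/9}\rceil$. Take $\ell$ disjoint tables, and in each identify $2t$ cells with $[t]\times\{0,1\}$. In table $p$, leave a cell unblocked exactly if it is $(i,b)$, where $b$ is the $p$th bit of $s_i$.

The string $\sigma$ consists of an index $i$, a word $s\in\{0,1\}^\ell$, and a certificate. The circuit $\phi_0$ checks that $i\in[t]$ and that the certificate proves $s$ to be in the language. The other circuits aim table $p$ at the cell given by $i$ and the $p$th bit of $s$. Apply Lemma~\ref{lem:control} with $w=\ell\kappa+1$, set
\[
k=\beta+\ell\kappa=t^{2/9+o(1)}\ell^{O(1)},
\]
and remove the annotations.

If some $s_i$ is in the language, Lemmas~\ref{lem:table}(ii) and~\ref{lem:control}(i) give a solution. Conversely, a valid set of size at most $k$ has $\xi<w$ in Lemma~\ref{lem:control}(ii), which provides a string $\sigma$. By Lemma~\ref{lem:table}(i), the size of the set is at least $\beta+\ell\kappa$ plus the number of tables aimed at blocked cells. So there are no such tables, and $s_i=s$ is in the language.

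Theorem~\ref{thm:bjk} with $d=9/2$ proves the first claim. The second follows because an instance on $\nu$ vertices can be written with $O(\nu^2)$ bits.

For fixed $t$ and $\ell$, all our graphs are induced subgraphs of the one in which every cell is blocked. That graph has $k^{O(1)}$ vertices. If a pruning kernel retains $\nu$ vertices, its output can therefore be described by $O((\nu+k)\log k)$ bits. Applying Theorem~\ref{thm:bjk} to the problem restricted to these instances proves the third claim.
\end{proof}

\end{document}
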